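\documentclass[reqno,oneside,12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{mathptmx}
\usepackage{amssymb,enumerate}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{mthm}{Theorem}
\renewcommand{\themthm}{\Alph{mthm}}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbf{C}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\Aut}{\mathsf{Aut}}
\newcommand{\Rep}{\mathsf{Hom}}
\newcommand{\Epi}{\mathsf{Epi}}
\newcommand{\Epifin}{\mathsf{Epi}^{\#}}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\UU}{\mathsf{U}}
\newcommand{\mes}{\mathrm{m}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fu}{\mathfrak{u}}

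\begin{document}

\title[A short proof of rigidity for $\Aut(\F_n)$]
{A short proof of rigidity for the action of $\Aut(\F_n)$ on representations
into a compact group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cantat, Dupont and Martin-Baillon proved that, for a compact Lie group $G$ and
large $n$, the orbit closures and the ergodic invariant measures of
$\Aut(\F_n)$ on $\Rep(\F_n;G)$ are algebraic. We give a short, self-contained
proof, valid for $G\subset\GL_m(\C)$ and $n\geq 12m^2$. The pigeonhole
principle brings most generators close to the identity, where the problem
becomes abelian.

\vspace{0.15cm}

\noindent{\sc R\'esum\'e.} Nous donnons une preuve courte et autonome du
th\'eor\`eme de rigidit\'e de Cantat, Dupont et Martin-Baillon, pour
$G\subset\GL_m(\C)$ compact et $n\geq 12m^2$. Le principe des tiroirs ram\`ene
la plupart des g\'en\'erateurs pr\`es de l'identit\'e, o\`u le probl\`eme
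devient ab\'elien.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Nielsen moves}
Let $G$ be a compact Lie group. A choice of basis of the free group $\F_n$
turns $\Rep(\F_n;G)$ into $G^n$. The transformations of $G^n$ induced by
$\Aut(\F_n)$ are called {\bf Nielsen moves}. They are the compositions of
permutations of the entries of $x=(x_1,\ldots,x_n)$ and of the substitutions
\[
x_i\mapsto x_i^{-1},\qquad x_i\mapsto x_ix_j\quad (j\neq i).
\]
For example, if $a$ and $b$ are words in the entries other than $x_i$, then
replacing $x_i$ by $ax_i^{\pm1}b$ is a Nielsen move.

We write $H_x$ for the smallest closed subgroup containing the entries of $x$,
and say that $x$ {\bf topologically generates} $H_x$. Nielsen moves do not
change this group.

\subsection{Rigidity of the dynamics}
Let $H$ be a closed subgroup of $G$, with identity component $H^\circ$. Put
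\begin{align*}
\Epi(\F_n;H)&=\{x\in H^n\; ;\; H_x=H\},\\
\Epifin(\F_n;H)&=\{x\in H^n\; ;\; \text{the images of the $x_i$ generate } H/H^\circ\}.
\end{align*}
The second set contains the first, and is open and closed in $H^n$. Nielsen
moves preserve both sets, as well as the Haar measure of $H^n$. When
$\Epifin(\F_n;H)$ is non-empty, let $\mes_H^n$ be the restriction of the Haar
measure to this set, normalized to have mass $1$. This is the measure
considered in~\cite{CDM}, where the following theorem is the main result.

\begin{mthm}\label{thm:A}
Let $G$ be a compact Lie group that embeds in $\GL_m(\C)$, and let
$n\geq 12m^2$. Consider the action of $\Aut(\F_n)$ on $\Rep(\F_n;G)=G^n$.
\begin{enumerate}[\rm (1)]
\item The orbit of every $x\in G^n$ has closure $\Epifin(\F_n;H_x)$.
\item A subset of $G^n$ is an orbit closure if and only if it equals
$\Epifin(\F_n;H)$ for some closed subgroup $H\subset G$.
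\item Every ergodic invariant probability measure equals $\mes_H^n$ for
exactly one closed subgroup $H\subset G$.
\end{enumerate}
\end{mthm}

The range stated in~\cite{CDM} is $n\geq 2m^2\log_2(m)+3m^2+b$, for a constant
$b\leq 10^3$. The number $12m^2$ lies below this bound for every $m$ if
$b=300$, and for $m\geq 23$ if $b=0$; see also Remark~\ref{rem:constants}. The
question goes back to Gelander's survey~\cite[\S 2]{Ge24}, where a measure
classification for all $n\geq 3$ is conjectured, on a suggestion of Avni.

\subsection{Redundancy}
A compact subgroup of $\GL_m(\C)$ is conjugate into the unitary group $\UU_m$,
so we assume $G\subset\UU_m$ from now on. As in~\cite{CDM}, the dynamics is
governed by a redundancy statement.

\begin{mthm}\label{thm:B}
Let $n\geq 6m^2$. Every $x\in\UU_m^n$ is sent by some Nielsen move to a tuple
whose first $6m^2$ entries topologically generate $H_x$.
\end{mthm}

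The proof has three steps. By the pigeonhole principle, Nielsen moves bring all
but boundedly many entries into a fixed neighborhood of the identity. Among
these small entries, choose some whose logarithms span all the others, and let
$K$ be the closed group they generate. A commutator estimate shows that, modulo
$K^\circ$, all small entries lie in one torus. Euclid's algorithm then finishes
the work.

The argument of~\cite{CDM} is an induction along chains of connected subgroups,
with a reduction in the group of components at each stage. It rests on theorems
of Jordan, Borel--Serre and Dunwoody. The passage to Theorem~\ref{thm:A} also
uses the generation of connected groups by generic pairs and the countability
of conjugacy classes of closed subgroups, and the explicit constants depend on
the classification of finite simple groups. None of these results is needed
here, and finite, connected and disconnected groups are treated together. We
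use only textbook facts on compact Lie groups (closed subgroups, maximal tori,
Haar measure) and the disintegration of measures. On the other hand, our method
needs compactness, so it does not give the variant of Theorem~\ref{thm:B} for
the Zariski topology that is also proved in~\cite{CDM}.

There are two other recent contributions. Cohen and Vigdorovich~\cite{CV} bound
the size of irredundant generating sets of connected compact groups, without
using Nielsen moves, through strong approximation and results on finite simple
groups. Avni and Gelander~\cite[\S 4.5]{AG} announce a quantitative
classification of invariant measures, based on two-redundancy and on
transitivity for the group of components. Their proofs are deferred to a
companion paper that we have not seen, and we do not claim to improve their
bounds.

Several of our ideas are borrowed. The volume count of Lemma~\ref{lem:small}
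and the commutator estimate of Lemma~\ref{lem:lie} come from the proofs of
Jordan's theorem by Bieberbach and Frobenius~\cite{Bi,Fr}.
Lemma~\ref{lem:lie} is a uniform version, for unitary groups, of density
criteria of Kuranishi~\cite{Ku} and Breuillard--Gelander~\cite[Theorem~2.1]{BG}.
A pigeonhole argument on products of generators appears, for finite quotients
of surface groups, in~\cite[Proposition~6.16]{DT}. Letting a generating block of
entries act on the remaining ones, and then exchanging the roles, is the method
of~\cite{Ge08,GM,Lu} and~\cite[\S 5]{CDM}. What we add is the use of
subproducts to make the generators themselves small, and the observation that
redundancy implies generic generation (Lemma~\ref{lem:generic}).

\section{Compact Lie groups}

\subsection{Tori}
The abelian case is elementary.

\begin{lem}\label{lem:torus}
Let $x$ be a tuple in a torus $T$ of dimension at most $d$. After a Nielsen
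move, $H_x$ is topologically generated by at most $d$ of the entries.
\end{lem}

\begin{proof}
We use induction on $d$, the case $d=0$ being trivial. Suppose that some entry
has infinite order. It topologically generates a subgroup $C$ of positive
dimension, so $T/C$ is a torus of dimension at most $d-1$. Apply the induction
hypothesis to the images of the other entries in $T/C$, and perform the same
Nielsen move in $T$. The entry generating $C$, together with at most $d-1$
others, then topologically generates $H_x$.

If all entries have finite order, write $T=\R^e/\Z^e$ with $e\leq d$, and lift
them to the rows of a rational matrix with $e$ columns. Euclid's algorithm puts
this matrix in echelon form by elementary row operations over $\Z$. These
operations are Nielsen moves, and they leave at most $e$ non-zero rows.
\end{proof}

\subsection{Elements close to the identity}
We denote operator norms by $\|\cdot\|$, and set
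\[
\Omega=\{g\in\UU_m\; ;\; \|g-1\|<1/4\}.
\]
Give the Lie algebra $\fu_m$ the $\Ad$-invariant Euclidean norm
$|Y|=\tr(YY^*)^{1/2}$. Let $g\in\Omega$. Since
$|gYg^{-1}-Y|=|(g-1)Y-Y(g-1)|$, we have
\begin{equation}\label{eq:Ad}
\|\Ad g-1\|<1/2 .
\end{equation}
The principal logarithm $X=\log g\in\fu_m$ has eigenvalues of modulus $<\pi/2$,
so those of $\ad X$ have modulus $<\pi$. Hence $\ad X$ is the principal
logarithm of $\Ad g=\exp(\ad X)$, that is,
\begin{equation}\label{eq:log}
\ad X=-\sum_{j\geq1}\frac{(1-\Ad g)^j}{j}.
\end{equation}

\begin{lem}\label{lem:lie}
Let $g_1,\ldots,g_k\in\Omega$ topologically generate a group $K$, with Lie
algebra $\fk$. Let $\fl\subset\fu_m$ be the Lie algebra generated by $\fk$ and
the elements $X_i=\log g_i$. Then $[\fl,\fl]\subset\fk$.
\end{lem}

\begin{proof}
Since $\Ad g_i$ preserves $\fk$, so does $\ad X_i$, by~\eqref{eq:log}. Thus
$\fk$ is an ideal of $\fl$. We must show that $\fq=\fl/\fk$ is abelian.

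Each $\Ad g_i=\exp(\ad X_i)$ preserves $\fl$, so $K$ acts on $\fq$ by
automorphisms. They are isometries if we identify $\fq$ with the orthogonal
complement of $\fk$ in $\fl$. As $[\fk,\fl]\subset\fk$, the group $K^\circ$ acts
trivially. The image of $K$ is therefore a finite group $F$, generated by the
images $f_i$ of the $g_i$. Let $D_i$ be the operator induced by $\ad X_i$ on
$\fq$. Then $f_i=\exp D_i$; moreover $\|f_i-1\|<1/2$ by~\eqref{eq:Ad}, and
$D_i=\log f_i$ is a power series in $1-f_i$ by~\eqref{eq:log}.

Suppose $F\neq\{1\}$, and choose $f\in F\setminus\{1\}$ with $\|f-1\|$ minimal.
For each $i$,
\[
\|ff_if^{-1}f_i^{-1}-1\|=\|(f-1)(f_i-1)-(f_i-1)(f-1)\|<\|f-1\| .
\]
By minimality $f$ commutes with every $f_i$, hence with every $D_i$. The images
of the $X_i$ generate $\fq$, so $f$ commutes with $\ad Y$ for all $Y\in\fq$.
This says that $\ad(fY)=\ad Y$, so $f-1$ maps $\fq$ into its center. But the
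maps $f_i=\exp D_i$ fix the center pointwise, and so does $f$. Therefore
$(f-1)^2=0$. As $f$ is an isometry, $f=1$, a contradiction.

Thus $f_i=1$ and $D_i=0$ for all $i$, and $\fq$ is abelian.
\end{proof}

\section{The redundancy theorem}

\subsection{Subproducts}
The next lemma makes Lemma~\ref{lem:lie} applicable to an arbitrary tuple.

\begin{lem}\label{lem:small}
Every tuple in $\UU_m$ is sent by some Nielsen move to a tuple with fewer than
$19m^2/4$ entries outside $\Omega$.
\end{lem}

\begin{proof}
Consider $N$ elements of $\UU_m$ at mutual distances $\geq 1/4$, and write them
as $e^{Y_j}$ with $Y_j\in\fu_m$ and $\|Y_j\|\leq\pi$. The identity
\[
e^Y-e^{Y'}=\int_0^1e^{tY}(Y-Y')e^{(1-t)Y'}\,dt
\]
shows that the $Y_j$ are also at mutual distances $\geq1/4$. In
$(\fu_m,\|\cdot\|)$, which has dimension $m^2$, the open balls of radius $1/8$
around them are disjoint and lie in a ball of radius $\pi+1/8$. Comparing
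volumes gives
\begin{equation}\label{eq:packing}
N\leq(1+8\pi)^{m^2}<2^{19m^2/4}.
\end{equation}

Now suppose that the entries $x_1,\ldots,x_k$ of our tuple are outside $\Omega$,
with $k\geq19m^2/4$. For $S\subset\{1,\ldots,k\}$, let $p_S$ be the product of
the $x_i$, $i\in S$, taken in increasing order. There are $2^k$ subsets, so
by~\eqref{eq:packing} two distinct ones $S,S'$ satisfy
$\|p_S-p_{S'}\|<1/4$. This means that $p_S^{-1}p_{S'}\in\Omega$.

Choose an index $i$ that belongs to exactly one of $S$ and $S'$. The letter
$x_i$ occurs exactly once in the word $p_S^{-1}p_{S'}$, so replacing $x_i$ by
this word is a Nielsen move. It lowers the number of entries outside $\Omega$
by one, and we repeat.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:B}}
By Lemma~\ref{lem:small}, we may assume that fewer than $19m^2/4$ entries of $x$
lie outside $\Omega$. Among the entries in $\Omega$, choose $g_1,\ldots,g_k$,
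with $k\leq m^2$, whose logarithms span a real vector space containing the
logarithms of all entries in $\Omega$. Let $y$ be the tuple formed by the other
entries in $\Omega$.

Take $K$, $\fk$ and $\fl$ as in Lemma~\ref{lem:lie}, and let $L$ be the compact
connected group topologically generated by $\exp(\fl)$. It contains $K$ and all
entries of $y$. Since $[\fl,\fl]\subset\fk$, the subgroup $K^\circ$ is normal in
$L$ and $L/K^\circ$ is abelian; so $L/K^\circ$ is a torus. Being abelian, it is
the image of a maximal torus of $L\subset\UU_m$, and has dimension at most $m$.

Apply Lemma~\ref{lem:torus} to the image of $y$ in $L/K^\circ$. After a Nielsen
move on $y$, at most $m$ of its entries topologically generate $H_y$ modulo
$K^\circ$. Together with $g_1,\ldots,g_k$, they topologically generate a group
that contains $K^\circ$, and hence contains $H_y$. Adding the entries that were
outside $\Omega$, we have topologically generated $H_x$ with fewer than
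\[
19m^2/4+m^2+m\leq 6m^2+1
\]
entries. A permutation places these entries first. \qed

\section{Dynamics}

Set $r=6m^2$ and $\Gamma=\Aut(\F_n)$. Throughout, $H$ is a closed subgroup of
$G\subset\UU_m$, and $\lambda$ denotes the Haar probability measure on any power
of $H$.

\subsection{Generic tuples}
For an open set $O\subset G$, the set
\begin{equation}\label{eq:VO}
V_O=\{x\in G^n\; ;\; H_x\cap O\neq\emptyset\}
=\bigcup_{w\in\F_n}\{x\in G^n\; ;\; w(x)\in O\}
\end{equation}
is open and $\Gamma$-invariant. Letting $O$ run over a countable base, we see
that $\{x\; ;\; H_x\supset Z\}$ is a Borel set for every closed set
$Z\subset G$.

\begin{lem}\label{lem:generic}
If $n>r$, then $\Epifin(\F_n;H)$ is non-empty and $\Epi(\F_n;H)$ has full
measure for $\mes_H^n$. In particular, the closure of $\Epi(\F_n;H)$ is
$\Epifin(\F_n;H)$.
\end{lem}

\begin{proof}
Theorem~\ref{thm:B}, applied to a long tuple with an entry in every component of
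$H$, yields $r$ elements that generate $H/H^\circ$. So $\Epifin(\F_n;H)$ is
non-empty.

Let $E$ be the invariant set of $x\in H^n$ such that $H_x\not\supset H^\circ$.
Let $E_0$ consist of those $x\in E$ with $x_n\in H_{(x_1,\ldots,x_{n-1})}$. This
is a Borel set, as the last condition reads
$\inf_{w\in\F_{n-1}}\|x_n-w(x_1,\ldots,x_{n-1})\|=0$. The slice of $E_0$ over
$(x_1,\ldots,x_{n-1})$ is either empty or a closed subgroup of $H$ not
containing $H^\circ$. Such a subgroup has infinite index, hence measure zero. By
Fubini's theorem, $\lambda(E_0)=0$.

Theorem~\ref{thm:B} gives $E=\Gamma E_0$, and $\Gamma$ is countable, so
$\lambda(E)=0$. Finally, a point of $\Epifin(\F_n;H)$ outside $E$ belongs to
$\Epi(\F_n;H)$.
\end{proof}

\subsection{Slices}
Write $n=p+q$ and $H^n=H^p\times H^q$, and put
\[
A=\Epi(\F_p;H)\subset H^p,\qquad B=\Epi(\F_q;H)\subset H^q .
\]

\begin{lem}\label{lem:slices}
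The following assertions hold, and so do those obtained by exchanging $(H^p,A)$
and $(H^q,B)$.
\begin{enumerate}[\rm (1)]
\item If a closed invariant set $X\subset H^n$ contains a point $(u,v)$ with
$u\in A$, then it contains $\{u\}\times H^q$.
\item If $\mu$ is an invariant probability measure on $H^n$, then
\[
\mu(D\times C)=\mu(D\times H^q)\,\lambda(C)
\]
for all Borel sets $D\subset A$ and $C\subset H^q$.
\end{enumerate}
\end{lem}

\begin{proof}
The Nielsen moves $v_j\mapsto v_ju_i$ preserve each fiber $\{u\}\times H^q$ and
act on it by right translations. When $u\in A$, these translations generate a
dense subgroup of $H^q$. This proves~(1).

For~(2), disintegrate $\mu$ over $H^p$ into probability measures $\mu_u$ on
$H^q$ (see~\cite[Theorem~5.14]{EW}). By uniqueness of the disintegration, almost
every $\mu_u$ is invariant under the above translations. The stabilizer of a
measure is closed, so $\mu_u=\lambda$ for almost every $u\in A$. Now integrate
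over $D$.
\end{proof}

From now on $n\geq 2r$, and we take $p=r$ and $q=n-r\geq r$. By
Theorem~\ref{thm:B},
\begin{equation}\label{eq:cover}
\Epi(\F_n;H)=\Gamma(H^p\times B),
\end{equation}
and likewise $\Epi(\F_n;H)=\Gamma(A\times H^q)$. This set has positive Haar
measure by Lemma~\ref{lem:generic}, so
\begin{equation}\label{eq:positive}
\lambda(A)>0 .
\end{equation}

\subsection{Orbit closures}\label{par:orbits}
We prove Assertions~(1) and~(2) of Theorem~\ref{thm:A}. Let $x\in G^n$, put
$H=H_x$, and let $X$ be the closure of $\Gamma x$. It is contained in the closed
invariant set $\Epifin(\F_n;H)$.

By~\eqref{eq:cover}, $X$ contains a point $(u,v)$ with $v\in B$. Three
applications of Lemma~\ref{lem:slices}\,(1) show that $X$ contains
\[
H^p\times\{v\},\qquad\text{then}\quad A\times H^q,\qquad
\text{then}\quad H^p\times B;
\]
the last one uses $A\neq\emptyset$. By~\eqref{eq:cover}, $X$ contains
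$\Epi(\F_n;H)$, and Lemma~\ref{lem:generic} gives $X=\Epifin(\F_n;H)$. This is
Assertion~(1).

The same lemma shows that every closed subgroup of $G$ is of the form $H_x$, and
Assertion~(2) follows.

\subsection{Invariant probability measures}\label{par:measures}
We prove Assertion~(3). Let $\mu$ be an ergodic invariant probability measure on
$G^n$. Each set $V_O$ of~\eqref{eq:VO} has measure $0$ or $1$. A closed subset
of $G$ is determined by the members of a countable base that it meets. Hence
$H_x$ is almost surely equal to a fixed subgroup $H$, that is,
$\mu(\Epi(\F_n;H))=1$.

Let $C\subset B$ be a Borel set. We compute $\mu(A\times C)$ with each of the
two forms of Lemma~\ref{lem:slices}\,(2), and get
\[
\mu(A\times H^q)\,\lambda(C)=\mu(A\times C)=\lambda(A)\,\mu(H^p\times C).
\]
By~\eqref{eq:positive}, $\mu(H^p\times C)=c\,\lambda(C)$ for a constant $c$
independent of $C$. Using the lemma once more, for every Borel set
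$D\subset H^p$,
\[
\mu(D\times C)=\lambda(D)\,\mu(H^p\times C)=c\,\lambda(D)\,\lambda(C).
\]
So the invariant measures $\mu$ and $c\lambda$ agree on the Borel subsets of
$H^p\times B$. Countably many translates of this set cover $\Epi(\F_n;H)$,
by~\eqref{eq:cover}. Therefore $\mu$ is the normalized restriction of $\lambda$
to $\Epi(\F_n;H)$, which is $\mes_H^n$ by Lemma~\ref{lem:generic}.

Finally, $\mes_H^n$ determines $H$, since $H_x=H$ for $\mes_H^n$-almost every
$x$. This completes the proof of Theorem~\ref{thm:A}. \qed

\begin{rem}
Ergodicity served only to find $H$. Thus $\mes_H^n$ is the only invariant
probability measure carried by $\Epi(\F_n;H)$, and in particular it is ergodic.
\end{rem}

\begin{rem}\label{rem:constants}
Sections~\ref{par:orbits} and~\ref{par:measures} only require $p\geq 1$,
$q\geq r$ and $\lambda(A)>0$, so known results on generators improve the
threshold. The group $H/H^\circ$ is the image of a finite subgroup of
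$H$~\cite[Lemma~5.11]{BS}. A finite subgroup of $\GL_m(\C)$ is generated by
$\lfloor 3m/2\rfloor$ elements~\cite{KR}. Almost every pair in $H^\circ$
topologically generates $H^\circ$~\cite[Lemma~2.1]{Ge24}. If one quotes these
three facts, then $p=\lfloor 3m/2\rfloor+2$ is allowed, and Theorem~\ref{thm:A}
holds for
\[
n\geq 6m^2+\lfloor 3m/2\rfloor+2 .
\]
The precise threshold in~\cite[\S 5]{CDM} is the same expression with $6m^2$
replaced by $N(m)=2m(1+5m/2+\log_2J(m))$, where $J(m)$ is the optimal constant
in Jordan's theorem. Since $J(m)\geq 2^{m-1}$, one has $N(m)\geq 7m^2$ for
every~$m$.
\end{rem}

\end{document}
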